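# All-order resummation of flavor effects in (non-)conformal $\mathcal N=2$ theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\mathcal N=2$ SU($N$) gauge theories on $S^4$ with two antisymmetric and $0\le N_F\le4$ fundamental hypermultiplets. For the free energy and the circular Wilson loop, Billò, Lerda and Testa resummed the dominant strong-coupling term of each order in $1/N$. We resum all subleading terms as well, for every $N_F$. First we sum the single-trace interaction of the matrix model exactly, at any 't Hooft coupling and any genus. At strong coupling, and up to exponentially small terms, it shifts $N$ to $N+(N_F-1)/12$, replaces the coupling by a self-consistent running coupling, and leaves a polynomial in one parameter at each genus above one. For $N_F=4$ the two observables reduce, to all orders, to those of the theory with one symmetric and one antisymmetric hypermultiplet at $N+\frac14$.

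## 1 Introduction and summary of results

Localization [1] turns the sphere partition function of an $\mathcal N=2$ gauge theory into a matrix integral, whether or not the theory is conformal. If this integral is close to Gaussian at large $N$, it can be followed to strong coupling, where it provides data for a string dual.

We study the $\widehat{\mathbf D}$-theory of [2]. It has gauge group SU($N$), two antisymmetric and $N_F$ fundamental hypermultiplets, and one-loop coefficient $b_0=4-N_F$. The conformal case $N_F=4$ is the $\mathbf D$-theory. The matrix model is a single-trace deformation of that of the $\mathbf E$-theory, which has one symmetric and one antisymmetric hypermultiplet. The $\mathbf E$-theory was analyzed in [3, 4]. With $\lambda=g^2N$, its free energy is

$$F_{\mathbf E}(N,g)=-\frac{N^2-1}{2}\log\lambda+\sum_{h\ge1}N^{2-2h}\,\mathsf F_{h-1}(\lambda).\tag{1.1}$$

The first flavor corrections in the $\mathbf D$-theory were computed in [5], and more recently in [6]. Billò, Lerda and Testa [2] then showed that the leading large-$\lambda$ terms of all orders in $1/N$ are generated by an effective coupling $\tilde\lambda$, with

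$$\frac1{\tilde\lambda}=\frac1\lambda+\frac{\log2}{2\pi^2N}\quad(b_0=0),\qquad\frac1{\tilde\lambda}=\frac1\lambda+\frac{b_0\log\lambda}{16\pi^2N}\quad(b_0\ne0).\tag{1.2}$$

For $b_0=0$ they also obtained the subleading terms of the free energy through $1/N^2$. They left the subleading terms for $b_0\neq0$ open.

An all-order result is known for the related conformal Sp($2N$) theory, where Beccaria, Korchemsky and Tseytlin [7] found a finite coupling renormalization and a shift of $N$. Their Toda equation relies on the absence of double-trace interactions, so it does not apply here.

We use two classical ideas. One is to write higher-genus free energies in terms of derivatives of the planar string equation [8, 9, 10]. The other is the dilaton equation of topological recursion [11], in the discrete form found by Norbury [12]. Topological recursion is known to extend to models with pair interactions [13], but a direct diagrammatic argument will suffice.

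### 1.1 Outline and summary of results

Section 2 establishes two properties of the $\mathbf E$-theory correlators. Section 3 uses them to sum the single-trace interaction at arbitrary $\lambda$. Sections 4 and 5 take the strong-coupling limit, and the appendices contain the remaining derivations.

As in [2], instantons are omitted and free energies are defined up to coupling-independent constants. The symbol $\simeq$ has the following meaning. When both sides are expanded in $1/N$ at fixed $\lambda$, each pair of coefficients differs by $O(\lambda^pe^{-\sqrt\lambda})$ for some $p$. For the Wilson loop this error is relative to $e^{\sqrt\lambda}$. Thus no power or logarithm of $\lambda$ is dropped.

**The non-conformal case.** Define $\hat N$ and $\hat\lambda=\hat g^2\hat N$ by

$$\hat N=N+\frac{N_F-1}{12},\qquad\frac1{\hat g^2}=\frac1{g^2}+\frac{\log2}{2\pi^2}+\frac{b_0}{16\pi^2}\log\frac{e^{2\gamma+1}\hat\lambda}{16\pi^2},\tag{1.3}$$

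where $\gamma$ is Euler's constant, and set

$$\epsilon=\frac{b_0\hat g^2}{16\pi^2},\qquad M=\hat N(1+\epsilon),\qquad\sigma=\frac\epsilon{1+\epsilon}.\tag{1.4}$$

For every $N_F$ we find

$$\begin{aligned}F_{\widehat{\mathbf D}}\simeq{}&-\hat N^2\Big(\frac{\log\hat\lambda}2+\frac{3\epsilon}4+\frac{\epsilon^2}8\Big)-\frac{(4N_F-1)\pi^2}{60g^2}\\&+\frac{\log\hat\lambda}2+\mathsf F_0(\hat\lambda)+\frac{\log(1+\epsilon)}{12}+\sum_{h\ge2}M^{2-2h}\sum_{n=0}^{3h-3}\sigma^nf_{h,n}(\hat\lambda).\end{aligned}\tag{1.5}$$

The functions $f_{h,n}$ do not depend on $N_F$. They are finite sums of $\mathbf E$-theory diagrams, given in (4.6). With $\theta=\lambda\partial_\lambda$ and $v=-1-2\theta\mathsf F_0$, the first ones are

$$f_{2,0}=\mathsf F_1+\frac1{240},\quad f_{2,1}=\frac1{80}+\frac{v^2+2\theta v-3v}{24},\quad f_{2,2}=\frac{67}{2880}-\frac v{12},\quad f_{2,3}=\frac7{360}.\tag{1.6}$$

With $z=\sqrt{\hat\lambda}$ and $I_k=I_k(z)$, the Wilson loop is

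$$\begin{aligned}N\langle\mathcal W\rangle_{\widehat{\mathbf D}}\simeq{}&M\Big(\frac{2I_1}z-\frac{4\sigma I_0}{z^2}\Big)+\frac1M\Big[\frac{z^2I_2}{48}+\Big(\frac{v(\hat\lambda)}4-\frac\sigma{24}\Big)zI_1\Big]\\&+\sum_{h\ge2}M^{1-2h}\sum_{n=0}^{3h-2}\sigma^nW_{h,n}(\hat\lambda),\end{aligned}\tag{1.7}$$

where $W_{h,n}$ is given in (5.1). The non-conformal result of [2] is the first term of (1.5) and of (1.7), with only the leading logarithms kept.

**The conformal case.** For $b_0=0$ we have $\epsilon=\sigma=0$ and $\hat g^2=\tilde\lambda/N$, and the formulas collapse to

$$F_{\mathbf D}(N,g)\simeq F_{\mathbf E}\big(N+\tfrac14,\hat g\big)-\frac{\pi^2}{4g^2},\qquad N\langle\mathcal W\rangle_{\mathbf D}(N,g)\simeq\big(N+\tfrac14\big)\langle\mathcal W\rangle_{\mathbf E}\big(N+\tfrac14,\hat g\big).\tag{1.8}$$

**Comments on the holographic dual.** Up to the constant $\log2/2\pi^2$, the quantity $1/\hat g^2$ is the inverse running coupling at the energy $e^{\gamma+1/2}\sqrt{\hat\lambda}/4\pi R$, where $R$ is the radius of the sphere. This energy is of the order of the largest eigenvalue. It is then natural to amend the dictionary of [2] to $8\pi g_s=\hat g^2$ and $2\pi T=\sqrt{\hat\lambda}$, where $T$ is the string tension. With this choice, $\pi^2/4g^2$ is the only source of an odd power of $g_s$ in $F_{\mathbf D}$. We have not derived this dictionary from string theory.

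## 2 Matrix-model techniques

### 2.1 The interaction action

Set $R=1$, $\kappa=8\pi^2/g^2$ and $T_k=\operatorname{tr}a^k$. The matrix model is [1, 2]

$$\mathcal Z_{\widehat{\mathbf D}}=e^{-F_{\widehat{\mathbf D}}}=\int_{\mathfrak{su}(N)}da\;e^{-\kappa T_2-S_{\mathbf E}-\operatorname{tr}U(a)},\qquad\mathcal W=\frac1N\operatorname{tr}e^{2\pi a},\tag{2.1}$$

with

$$S_{\mathbf E}=-\frac12\sum_{s,s'}c_{ss'}T_{2s}T_{2s'},\qquad U(x)=\sum_{i\ge2}u_ix^{2i},\qquad u_i=(-1)^{i-1}\frac{\zeta(2i-1)}i(N_F-4^i).\tag{2.2}$$

Here $s,s'\in\{\frac32,\frac52,\dots\}$. The $\mathbf E$-theory is the case $U=0$. About the matrix $c$ we use only that it is independent of $N$ and $\kappa$.

### 2.2 Gaussian correlators

Consider the U($N$) Gaussian model with weight $e^{-\kappa T_2}$, and let $r=N/2\kappa=\lambda/16\pi^2$. For positive integers or half-integers $s_a$, its connected correlators are

$$\langle T_{2s_1}\cdots T_{2s_L}\rangle^c_0=\prod_a\beta_{s_a}r^{s_a}\sum_{h\ge0}N^{2-2h-L}P_h(s_1,\dots,s_L),\qquad\beta_s=2s\binom{2s-1}{\lfloor s-\frac12\rfloor}.\tag{2.3}$$

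They vanish unless the number of half-integer entries is even. For integer $i$ we have $\beta_i=i\binom{2i}i$. We will use [14]

$$\begin{gathered}P_0(i)=\frac1{i(i+1)},\qquad P_0(s,s')=\frac1{s+s'},\qquad P_0(s,s',s'')=1,\\P_1(i)=\frac{i-1}{12},\qquad P_2(i)=\frac{(i-1)(i-2)(i-3)(5i-2)}{1440}.\end{gathered}\tag{2.4}$$

These correlators are the Eynard–Orantin invariants of the Gaussian curve [11], so Section 2.1 of [15] applies. For $2h-2+L>0$, once we fix which entries are half-integers, $P_h$ is a polynomial of degree $3h-3+L$. Its top-degree part is

$$2^h\sum_{d_1+\dots+d_L=3h-3+L}\langle\tau_{d_1}\cdots\tau_{d_L}\rangle_h\;s_1^{d_1}\cdots s_L^{d_L},\tag{2.5}$$

where the brackets are the $\psi$-class intersection numbers.

For a polynomial $p$ in an integer label, define $\Delta p=p(1)-p(0)$. The discrete dilaton equation states that

$$\Delta P_h(\,\cdot\,,s_1,\dots,s_L)=(2h-2+L)\,P_h(s_1,\dots,s_L),\qquad L\ge1.\tag{2.6}$$

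We prove it in Appendix A.1. For $L=0$ and $h\ge2$ we define the number $\chi_h$ by $\Delta P_h(\cdot)=(2h-2)\chi_h$, and assign this value to a vertex with no legs. From (2.4), $\chi_2=-1/240$.

### 2.3 Even traces in the E-theory

We impose $T_1=0$ by adding to $c$ an entry $c_{\frac12\frac12}\to-\infty$. We then linearize the double-trace term with auxiliary fields, as in [4, 2]. Absorbing the planar two-point function into their propagator gives

$$X=(1-cQ)^{-1}c,\qquad Q_{ss'}=\frac{\varphi_s\varphi_{s'}}{s+s'},\qquad\varphi_s=\beta_sr^s,\tag{2.7}$$

with $s,s'\in\{\frac12,\frac32,\dots\}$. The vertices are the terms of (2.3) with $2h-2+L>0$, and each has an even number of internal legs. Since the vertices are polynomials, every line of a diagram reduces to one of the functions

$$v_{pq}(\lambda)=\sum_{s,s'}s^p\varphi_s\,X_{ss'}\,s'^q\varphi_{s'}.\tag{2.8}$$

By (1.1), the one-loop determinant is $\frac12\log\det(1-cQ)=\frac12\log\lambda+\mathsf F_0$, up to a constant. Since $\theta Q=\varphi\varphi^T$, we have $\theta X=X\varphi\varphi^TX$, and therefore

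$$v_{00}=-1-2\theta\mathsf F_0=v,\qquad2v_{01}=\theta v-v^2.\tag{2.9}$$

Write the connected correlators of even traces as

$$\langle T_{2i_1}\cdots T_{2i_n}\rangle^c_{\mathbf E}=\prod_a\beta_{i_a}r^{i_a}\sum_{h\ge0}N^{2-2h-n}E_h^{(n)}(i_1,\dots,i_n;\lambda).\tag{2.10}$$

For $h\ge2$, let $E_h^{(0)}=\chi_h-\mathsf F_{h-1}$ be the sum of the vacuum diagrams.

Take a connected diagram with $e$ lines and $V$ vertices, where vertex $\alpha$ has genus $h_\alpha$ and $L_\alpha$ legs. Its total genus is $h=\sum h_\alpha+e-V+1$. Hence

$$\sum_\alpha(2h_\alpha-2+L_\alpha)=2h-2+n,\qquad\sum_\alpha(3h_\alpha-3+L_\alpha)=3h-3+n-e.\tag{2.11}$$

For $2h-2+n>0$ this has two consequences.

**Degree bound.** By the first relation, finitely many diagrams contribute to $E_h^{(n)}$. By the second, $E_h^{(n)}$ is a polynomial in the $i_a$ and the $v_{pq}$ of weight at most $3h-3+n$. Here $i_a$ has weight $1$ and $v_{pq}$ has weight $p+q+1$.

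**Dilaton equation.** Apply $\Delta$ to one external leg of $E_h^{(n+1)}$. If the leg ends on a planar trivalent vertex, the result is zero, because that vertex is constant. All other diagrams arise by attaching the leg to some vertex $\alpha$ of a diagram of $E_h^{(n)}$. By (2.6), $\Delta$ removes the leg and multiplies the diagram by $2h_\alpha-2+L_\alpha$. Summing over $\alpha$ gives

$$\Delta E_h^{(n+1)}=(2h-2+n)\,E_h^{(n)}.\tag{2.12}$$

The case $(h,n)=(1,0)$ is separate. Two diagrams contribute to $E_1^{(1)}$, and they give

$$E_1^{(1)}(i)=\frac{i-1}{12}+\frac v2,\qquad\Delta E_1^{(1)}=\frac1{12}.\tag{2.13}$$

At genus zero $E_0^{(n)}=P_0$. Indeed, a tree with at least one line has a vertex with exactly one internal leg, and such a vertex vanishes.

## 3 The free energy and the Wilson loop at large $N$

### 3.1 Resummation of the single-trace interaction

Introduce the function

$$\Phi(\rho)=2\kappa\rho+\sum_iu_i\beta_i\rho^i,\tag{3.1}$$

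and define

$$\Phi(\hat r)=N,\qquad\hat\lambda=16\pi^2\hat r,\qquad M=\hat r\,\Phi'(\hat r),\qquad\mu_k=\frac{\hat r^k\Phi^{(k)}(\hat r)}M\quad(k\ge2).\tag{3.2}$$

We take the solution $\hat r=r+O(1/N)$. In Section 4 we will see that $\hat\lambda$ and $M$ reduce at strong coupling to (1.3) and (1.4).

We expand (2.1) around the $\mathbf E$-theory with coupling $\hat\kappa=N/2\hat r$. The perturbation is then $U(x)+(\kappa-\hat\kappa)x^2$. Since $\kappa-\hat\kappa=O(N^0)$, this is a Taylor re-expansion in the coupling, with finitely many terms at each order in $1/N$.

By (2.10), each insertion of the perturbation acts on one argument of $E_h^{(n)}$ as the linear functional

$$\ell[p]=-p(\rho\partial_\rho)\Big(\Phi(\rho)-\frac{N\rho}{\hat r}\Big)\Big|_{\rho=\hat r}.\tag{3.3}$$

Let $(i)_k=i(i-1)\cdots(i-k+1)$. Then $\ell[1]=0$, $\ell[i]=N-M$, and $\ell[(i)_k]=-M\mu_k$ for $k\ge2$. On this basis $\Delta$ vanishes, except that $\Delta i=1$. Therefore

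$$\ell=(N-M)\Delta+M\mathcal L,\qquad\mathcal L[1]=\mathcal L[i]=0,\qquad\mathcal L[(i)_k]=-\mu_k\quad(k\ge2).\tag{3.4}$$

Consider the genus-$h$ terms with $m$ fixed external traces, $n$ insertions of $M\mathcal L$ and $q$ insertions of $(N-M)\Delta$. Let $\eta=2h-2+m+n>0$. By (2.12), the $\Delta$ insertions only produce the factor $\eta(\eta+1)\cdots(\eta+q-1)$. They can therefore be summed:

$$\sum_{q\ge0}N^{-\eta-q}\,\frac{(N-M)^q}{q!}\,\frac{\Gamma(\eta+q)}{\Gamma(\eta)}=M^{-\eta}.\tag{3.5}$$

The sum over $n$ terminates. Indeed, $\mathcal L^{\otimes n}$ annihilates every polynomial of degree below $2n$, while $E_h^{(m+n)}$ has degree at most $3h-3+m+n$. For $2h-2+m>0$, the genus-$h$ part of the connected correlator is thus

$$\boxed{\;\langle T_{2j_1}\cdots T_{2j_m}\rangle^{c,(h)}_{\widehat{\mathbf D}}=M^{2-2h-m}\prod_a\beta_{j_a}\hat r^{j_a}\sum_{n=0}^{3h-3+m}\frac1{n!}\,\mathcal L^{\otimes n}E_h^{(m+n)}(j_1,\dots,j_m,\cdots;\hat\lambda).\;}\tag{3.6}$$

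For $m=0$ the left side is $-F^{(h)}$, where $F_{\widehat{\mathbf D}}=\sum_hF^{(h)}$.

Equation (3.6) is an identity of formal series in $\lambda$ and $1/N$. Each order in $1/N$ involves finitely many functions, and these continue analytically to all $\lambda>0$. For $\Phi$ this follows from (B.1). For $\mathsf F_0$ and $v_{pq}$ it follows from their representation through the Bessel operator [3, 4].

### 3.2 The free energy

At genus zero the double-trace term does not contribute. The standard planar formula for an even potential [8] then gives

$$\langle T_{2i}\rangle^{(0)}=\binom{2i}i\int_0^{\hat r}d\rho\,\rho^i\,\Phi'(\rho),\qquad\partial_\kappa F^{(0)}=\langle T_2\rangle^{(0)}.\tag{3.7}$$

At genus one, any term containing $\mathcal L$ vanishes by the degree bound. By (2.12) and (2.13), $\Delta^{\otimes q}E_1^{(q)}=(q-1)!/12$. Summing over $q$ gives

$$F^{(1)}=\frac12\log\hat\lambda+\mathsf F_0(\hat\lambda)+\frac1{12}\log\frac MN.\tag{3.8}$$

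At genus two, we evaluate (3.6) in Appendix A.2 and find

$$\begin{aligned}M^2F^{(2)}={}&\mathsf F_1+\frac1{240}+\Big(\frac1{240}+\frac{v^2+2\theta v-2v}{24}\Big)\mu_2+\Big(\frac v{24}-\frac1{720}\Big)\mu_3+\frac{\mu_4}{288}\\&+\Big(\frac1{320}-\frac v{12}\Big)\mu_2^2-\frac{29}{1440}\mu_2\mu_3+\frac7{360}\mu_2^3.\end{aligned}\tag{3.9}$$

Here $\mathsf F_1$, $v$ and $\theta v$ are evaluated at $\hat\lambda$.

As a check, consider the U($N$) quartic model. It has $v=\mathsf F_1=0$, $M=N(1+t)$, $\mu_2=2t/(1+t)$ and $\mu_{k\ge3}=0$, with $t=1-\hat r/r$. Equation (3.9) becomes

$$N^2F^{(2)}-\frac1{240}=\frac{t^3(100-15t-3t^2)}{720(1+t)^5},$$

which is the genus-two result of [8].

### 3.3 The circular Wilson loop

The Wilson loop follows from (3.6) with $m=1$. Summing the exponential series in (2.1) defines a third functional. With $z=\sqrt{\hat\lambda}$,

$$\mathcal B[p]=\sum_{i\ge1}\frac{i\,p(i)}{(i!)^2}\Big(\frac z2\Big)^{2i},\qquad\mathcal B[(i)_k]=\Big(\frac z2\Big)^{k+1}I_{k-1}(z).\tag{3.10}$$

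Together with (3.7), this gives

$$N\langle\mathcal W\rangle_{\widehat{\mathbf D}}=\int_0^{\hat r}d\rho\,I_0(4\pi\sqrt\rho)\,\Phi'(\rho)+\sum_{h\ge1}M^{1-2h}\sum_{n=0}^{3h-2}\frac1{n!}\big(\mathcal B\otimes\mathcal L^{\otimes n}\big)E_h^{(n+1)}.\tag{3.11}$$

By (2.5) and (2.11), the coefficient of $i'^2$ in $E_1^{(2)}(i,i')$ is $2\langle\tau_0\tau_2\rangle_1=\frac1{12}$. The $h=1$ term is therefore

$$\frac1M\,\mathcal B\Big[\frac{i-1-\mu_2}{12}+\frac v2\Big]=\frac1M\Big[\frac{z^2I_2}{48}+\Big(\frac v4-\frac{\mu_2}{24}\Big)zI_1\Big].\tag{3.12}$$

Higher terms can also be obtained from the free energy, because $\langle T_{2i}\rangle=\partial F/\partial u_i$. By (3.2), a change of $u_i$ induces the variations

$$\delta\log\hat\lambda=-1,\qquad\delta\log M=i-1-\mu_2,\qquad\delta\mu_k=(i)_k-\mu_{k+1}-(i+k-1-\mu_2)\mu_k,\tag{3.13}$$

in units of $\beta_i\hat r^i\delta u_i/M$. The genus-$h$ term of (3.11) is then $\mathcal B[\delta F^{(h)}]/M$. Applying this rule to (3.9) and then setting $U=0$ reproduces the $1/N^4$ term of the $\mathbf E$-theory Wilson loop, eq. (1.15) of [4].

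## 4 The free energy at strong coupling

### 4.1 The effective parameters

In Appendix B we derive the exact decomposition

$$\Phi=\Phi_\infty+\Psi,\qquad\Phi_\infty(\rho)=\rho\big[2\kappa+8\log2+b_0(\log\rho+2\gamma+1)\big]-\frac{N_F-1}{12}.\tag{4.1}$$

The remainder $\Psi$ and its derivatives decay as a power of $\rho$ times $e^{-4\pi\sqrt\rho}$, and

$$\int_0^\infty d\rho\,\Psi(\rho)=\frac{4N_F-1}{960}.\tag{4.2}$$

At each order in $1/N$, the quantities (3.2) are polynomials in the derivatives of $\Phi-2\kappa\rho$ at $\rho=r$, with coefficients that are powers of $r$. The $v_{pq}$ grow at most as powers of $\lambda$ (Appendix A.3). We may therefore replace $\Phi$ by $\Phi_\infty$ in (3.2), with an error of the size allowed by $\simeq$.

The equation $\Phi_\infty(\hat r)=N$ is exactly (1.3). We have $b_0\hat r=\epsilon\hat N$, so $\hat r\Phi_\infty'(\hat r)=\hat N(1+\epsilon)$, which is (1.4). The higher derivatives give $\mu_k\simeq(-1)^k(k-2)!\,\sigma$. Equivalently,

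$$\mathcal L\simeq-\sigma\mathcal D,\qquad\mathcal Dp=p'(1)-p(1)+p(0),\tag{4.3}$$

as one verifies on the basis $(i)_k$.

For $b_0>0$, equation (1.3) has a unique positive solution. In terms of $R\Lambda=e^{-\kappa/b_0}$ and the principal Lambert function $W_0$, it is

$$\frac1\epsilon=W_0\Big(\frac{2^{8/b_0}e^{2\gamma+1}\hat N}{b_0\,(R\Lambda)^2}\Big).\tag{4.4}$$

### 4.2 The non-conformal case

The remainder $\Psi$ cannot be dropped in the planar integral (3.7), which extends down to $\rho=0$. Integrating that term by parts and using (4.2), we obtain

$$\partial_\kappa F^{(0)}\simeq\hat r\Big(\hat N+\frac{b_0\hat r}2\Big)-\frac{4N_F-1}{480}.\tag{4.5}$$

Since $\partial_\kappa\hat r=-2\hat r^2/(\hat N+b_0\hat r)$, this integrates to

$$F^{(0)}\simeq-\frac{\hat N^2}2\log\hat r-\frac34\hat Nb_0\hat r-\frac18b_0^2\hat r^2-\frac{4N_F-1}{480}\,\kappa,$$

which is the first line of (1.5). The second line follows from (3.8), (3.6) and (4.3), with

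$$f_{h,n}=\frac{(-1)^{n+1}}{n!}\,\mathcal D^{\otimes n}E_h^{(n)}.\tag{4.6}$$

Inserting $\mu_2=-\mu_3=\sigma$ and $\mu_4=2\sigma$ into (3.9) gives (1.6). This completes the derivation of (1.5).

Each $\mathcal D$ uses up at least two units of weight, and $v_{pq}=O(\lambda^{(p+q+1)/2})$. The degree bound therefore gives

$$f_{h,n}=O\big(\hat\lambda^{(3h-3-n)/2}\big).\tag{4.7}$$

To make genus two explicit, we use eqs. (1.4) and (1.6) of [4]:

$$\begin{aligned}\mathsf F_0&=\frac{\sqrt\lambda}8-\frac38\log\lambda+\text{const}+O(\lambda^{-1/2}),\\\mathsf F_1&=-\frac{\lambda^{3/2}+3\lambda-(11-16\log2)\sqrt\lambda}{2048}+O(1).\end{aligned}\tag{4.8}$$

Then $v=-z/8-1/4+O(1/z)$, and

$$M^2F^{(2)}=-\frac{z^3}{2048}-\Big(\frac3{2048}-\frac\sigma{1536}\Big)z^2+\Big(\frac{11-16\log2}{2048}+\frac{5\sigma}{384}+\frac{\sigma^2}{96}\Big)z+O(1).\tag{4.9}$$

The term of order $N$ in (1.5) reproduces the full large-$\lambda$ expansion of the coefficient $q_1$ of [2]. This includes its $\log\lambda$ and $1/\lambda$ terms, for all $b_0$.

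Since $0\le\sigma<1$, (4.7) shows that the genus-$h$ term is $O\big((\hat g^6/\hat N)^{(h-1)/2}\big)$ for $h\ge2$. The terms of (1.5) thus remain ordered at fixed $\hat g$, outside the window $\lambda\log\lambda\ll N$ assumed in [2].

### 4.3 The conformal case

For $b_0=0$, only $f_{h,0}=\mathsf F_{h-1}-\chi_h$ survives, and $M=N+\frac14$. The $\chi_h$ terms are constants, so comparing (1.5) with (1.1) gives the first relation in (1.8).

Substituting $\hat\lambda=\tilde\lambda\,(1+\frac1{4N})$ and using (4.8), we find

$$\begin{aligned}F_{\mathbf D}-F_{\mathbf E}\big|_{\lambda\to\tilde\lambda}={}&-\Big(\frac N4+\frac1{32}\Big)\log\tilde\lambda+\frac{\sqrt{\tilde\lambda}}{64N}-\frac{\sqrt{\tilde\lambda}}{1024N^2}\\&+\frac{\tilde\lambda^{3/2}+6\tilde\lambda-(31-48\log2)\sqrt{\tilde\lambda}}{16384\,N^3}+\dots,\end{aligned}\tag{4.10}$$

where we omit $O(\tilde\lambda^0)$ terms at each order. The first line is the relation found in [2]. The second line is the first of the new terms.

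The derivation also applies with $S_{\mathbf E}$ switched off, that is, with all $\mathsf F_k=0$. The free energy is then $\simeq-\frac12\big[(N+\frac14)^2-1\big]\log\tilde\lambda-\pi^2/4g^2$. This proves that genera $h\ge2$ do not correct the strong-coupling coefficients $q_\ell$ of [2], which was checked there only in examples.

## 5 The circular Wilson loop at strong coupling

In the planar term of (3.11), the decay of $\Psi'$ cancels the exponential growth of $I_0$. The contribution of $\Psi$ is thus bounded by a power of $\lambda$, and it can be dropped. What remains is $\Phi_\infty'(\rho)=M/\hat r+b_0\log(\rho/\hat r)$. Integrating the series of $I_0$ term by term gives

$$\int_0^{\hat r}d\rho\,I_0(4\pi\sqrt\rho)\,\Phi_\infty'(\rho)=M\Big(\frac{2I_1(z)}z-4\sigma\,\frac{I_0(z)-1}{z^2}\Big).$$

Combining this with (3.11), (3.12) and (4.3), we obtain (1.7), with

$$W_{h,n}=\frac{(-1)^n}{n!}\big(\mathcal B\otimes\mathcal D^{\otimes n}\big)E_h^{(n+1)}.\tag{5.1}$$

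For $\sigma=0$, (1.7) is the $\mathbf E$-theory series evaluated at $\hat N$ and $\hat\lambda$. This is the second relation in (1.8).

By (3.10) and the degree bound, $W_{h,n}$ is $O(z^{3h-n})$ relative to $I_1/z$. The first terms at large $z$ are

$$\langle\mathcal W\rangle_{\widehat{\mathbf D}}=\frac MN\sqrt{\frac2\pi}\,\frac{e^z}{z^{3/2}}\Big[1-\frac{3+16\sigma}{8z}-\frac{z^3}{192M^2}+\dots\Big].\tag{5.2}$$

Because $z$ appears in the exponent, the subleading terms can have a large effect. For $b_0\ne0$, (1.2) and (1.3) give

$$\frac1{\hat\lambda}=\frac N{\hat N}\Big[\frac1{\tilde\lambda}+\frac{c_0+b_0\log(\hat\lambda/\lambda)}{16\pi^2N}\Big],\qquad c_0=8\log2+b_0\big(2\gamma+1-\log16\pi^2\big).\tag{5.3}$$

The constant $c_0$ is nonzero for $b_0=1,\dots,4$. In the window of [2], the exponent therefore differs from $\sqrt{\tilde\lambda}$ by approximately $-c_0\lambda^{3/2}/32\pi^2N$. For $\lambda\gg N^{2/3}$, the terms resummed here change the Wilson loop by an exponential factor.

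## 6 Conclusions and outlook

We have summed the single-trace interaction of the $\widehat{\mathbf D}$-theory exactly at each genus, and reduced its even-trace correlators to finite sums of $\mathbf E$-theory diagrams. At strong coupling this gives every power and logarithmic correction to the leading resummation of [2], for all $N_F$.

Our statements hold order by order in $1/N$. We have not summed the remaining genus series or bounded its remainder. A complete treatment at fixed $\hat g$ would need such a bound, as well as the instantons.

Section 3 is valid for any even single-trace potential, so it also applies to massive flavors. On the string side, it would be interesting to derive the shift $(N_F-1)/12$ and the $\epsilon$-dependence of the first line of (1.5) from the D7/O7 background.

## A Gaussian correlators

### A.1 Derivation of (2.6)

Set $2\kappa=1$, so that $r=N$. Let $G(S)$ be the connected correlator of the traces $T_l$, with $l$ running over the list $S$. We put $G(0)=N$, and $G=0$ for any longer list that contains $0$. For $k\ge1$ the loop equation is

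$$G(k,S)=\sum_{p+q=k-2}\Big[G(p,q,S)+\sum_{S_1\sqcup S_2=S}G(p,S_1)G(q,S_2)\Big]+\sum_{l\in S}l\,G(k+l-2,S\setminus l).\tag{A.1}$$

At each order in $1/N$, the ratio $G(S,2i)/(\beta_iN^i)$ is a rational function of $i$ that is regular at $i=0$. Call its value there $\dot G(S)$. We claim that $\dot G(S)=\partial_NG(S)$ whenever all entries of $S$ are positive.

Add the entry $2i$ to $S$ in (A.1), divide by $\beta_iN^i$, and set $i=0$. The result is the linearization of (A.1), with $\dot G=0$ on lists containing $0$, plus the source term

$$\frac{2i\,G(k+2i-2,S)}{\beta_iN^i}\Big|_{i=0}.\tag{A.2}$$

There are three cases.

- For $k>2$, we have $2i\beta_{i+s}/\beta_i\to2\beta_s$ with $s=k/2-1$. The source is $2G(k-2,S)$.
- For $k=2$, only the pole of $P_0(i)$ contributes. The source is $2N$ if $S$ is empty and zero otherwise, so it again equals $2G(k-2,S)$.
- For $k=1$, we have $\beta_{i-1/2}=\beta_i/2$, and only the pole of $P_0(i-\frac12,\frac12)=1/i$ contributes. The source is $1$ if $S=\{1\}$ and zero otherwise.

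Now apply $\partial_N$ to (A.1). This gives the same linearization. It also gives the same source terms, which now come from differentiating $G(0)=N$. Every list on the right of (A.1) has a smaller sum of entries than the list on the left, so the claim follows by induction.

Let $|s|=\sum_as_a$. The genus-$h$ term of $G$ is proportional to $N^{|s|+2-2h-L}$. Together with the case $k=2$ of (A.1), the claim therefore gives

$$P_h(0,\vec s\,)=(|s|+2-2h-L)\,P_h(\vec s\,),\qquad P_h(1,\vec s\,)=|s|\,P_h(\vec s\,).\tag{A.3}$$

Subtracting the two relations yields (2.6).

### A.2 Derivation of (3.9)

A planar vertex with two internal legs and $n$ external legs has degree $n-1$, so $\mathcal L^{\otimes n}$ annihilates it. For every other vertex of a genus-two diagram, $2h_\alpha-2$ plus the number of internal legs is positive and even. These numbers add up to $2$, so the diagram has a single vertex. The possibilities are:

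- genus two with no loop;
- genus one with one loop, with symmetry factor $\frac12$;
- genus zero with two loops, with symmetry factor $\frac18$.

Write $\doteq$ for equality up to terms annihilated by $\mathcal L$ in some integer label. The vertices that survive are

$$\begin{aligned}P_2(i)&\doteq\tfrac1{1440}\big[5(i)_4-2(i)_3+6(i)_2\big],\\P_2(i,i')&\doteq\tfrac{29}{1440}\big[(i)_2(i')_3+(i)_3(i')_2\big]-\tfrac1{160}(i)_2(i')_2,\\P_2(i,i',i'')&\doteq\tfrac7{60}(i)_2(i')_2(i'')_2,\\P_1(i,s,s')&\doteq\tfrac1{12}(i)_3+\tfrac16(s+s'-1)(i)_2,\\P_1(i,i',s,s')&\doteq\tfrac13(i)_2(i')_2,\\P_0(i,s_1,\dots,s_4)&\doteq(i)_2.\end{aligned}\tag{A.4}$$

The first line comes from (2.4). The other top-degree coefficients follow from (2.5) and the standard values [10]

$$\langle\tau_2\tau_3\rangle_2=\tfrac{29}{5760},\quad\langle\tau_2^3\rangle_2=\tfrac7{240},\quad\langle\tau_0^2\tau_3\rangle_1=\tfrac1{24},\quad\langle\tau_0\tau_1\tau_2\rangle_1=\tfrac1{12},\quad\langle\tau_0^2\tau_2^2\rangle_1=\tfrac16,\quad\langle\tau_0^4\tau_2\rangle_0=1.$$

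Two constants remain to be fixed.

The coefficient of $(i)_2(i')_2$ in $P_2(i,i')$ is one quarter of its second finite difference in both variables at the origin. This involves only the values on $\{0,1,2\}^2$. We have $P_2(2,2)=0$, because two quartic vertices admit no genus-two diagram. By (A.3) and (2.4), all the other values vanish except $P_2(0,0)=-1/40$. The coefficient is therefore $-1/160$.

Next, a contraction with $T_1$ differentiates a trace, so $\langle T_{2i}T_1T_1\rangle^c_0=2i(2i-1)\langle T_{2i-2}\rangle_0/(2\kappa)^2$. This gives $P_1(i,\frac12,\frac12)=i(i-1)P_1(i-1)=(i)_3/12$, which fixes the constant in the fourth line of (A.4).

Closing the loops with (2.8), we obtain

$$\begin{aligned}E_2^{(1)}&\doteq P_2(i)+\frac v{24}(i)_3+\Big(\frac{2v_{01}-v}{12}+\frac{v^2}8\Big)(i)_2,\\E_2^{(2)}&\doteq P_2(i,i')+\frac v6(i)_2(i')_2,\qquad E_2^{(3)}\doteq P_2(i,i',i'').\end{aligned}$$

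Inserting these into (3.6) and using (2.9) gives (3.9).

### A.3 Growth of the functions $v_{pq}$

We use the following result of [4]. Contract the SU($N$) propagator with the vectors $j^p\,r^{j+1/2}(2j+1)!/[(j+1)!(j-1)!]$, where $j=s-\frac12\ge1$. Up to normalization, this gives the matrix elements $w_{p,q}$ of the Bessel resolvent. They have asymptotic expansions in powers of $\lambda^{-1/2}$, with $w_{p,q}=O(\lambda^{(p+q+1)/2})$.

To relate them to (2.8), integrate out the auxiliary field with $s=\frac12$. This adds a constant to $v_{pq}$ and replaces $s^p\beta_s$ by

$$\Big(s^p-\frac{2^{-p}}{s+\frac12}\Big)\beta_s=\frac{(2j+1)!}{(j+1)!\,(j-1)!}\times\big(\text{a polynomial of degree }p\text{ in }j\big).$$

Hence $v_{pq}$ is a constant plus a linear combination of the $w_{p',q'}$ with $p'\le p$ and $q'\le q$. It follows that $v_{pq}=O(\lambda^{(p+q+1)/2})$.

## B Strong-coupling expansions: derivation of (4.1)

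By (2.2) and (3.1), $\Phi(\rho)=2\kappa\rho+N_F\phi(\rho)-\phi(4\rho)$, where

$$\phi(\rho)=\sum_{i\ge2}(-1)^{i-1}\zeta(2i-1)\binom{2i}i\rho^i=\int_{\operatorname{Re}s=3/2}\frac{ds}{2\pi\mathrm i}\,\frac\pi{\sin\pi s}\,\frac{\Gamma(2s+1)\,\zeta(2s-1)}{\Gamma(s+1)^2}\,\rho^s.\tag{B.1}$$

Move the contour to the left. It crosses a double pole at $s=1$ and a simple pole at $s=0$, so

$$\phi(\rho)=-\rho(\log\rho+2\gamma+1)-\frac1{12}+\psi(\rho),\tag{B.2}$$

where $\psi$ is the same integral along a line with $\operatorname{Re}s<0$. Put $s=-t$ and use the functional equation of $\zeta$. The Mellin transform of $\psi$ becomes

$$\int_0^\infty d\rho\,\rho^{t-1}\psi(\rho)=2(2\pi)^{-2t-2}\,\zeta(2t+2)\,t(2t+1)\,\Gamma(t)^2.\tag{B.3}$$

It has no poles for $\operatorname{Re}t>0$. Since $t(2t+1)\Gamma(t)^2=\Gamma(t+1)^2+\Gamma(t)\Gamma(t+2)$, its inverse is

$$\psi(\rho)=4\rho\sum_{k\ge1}\big[K_0(4\pi k\sqrt\rho)+K_2(4\pi k\sqrt\rho)\big].\tag{B.4}$$

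Substituting (B.2) into $\Phi$ gives (4.1), with $\Psi(\rho)=N_F\psi(\rho)-\psi(4\rho)$. The stated decay of $\Psi$ follows from (B.4). Finally, (B.3) at $t=1$ gives $\int_0^\infty\psi\,d\rho=1/240$, which yields (4.2).
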